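\documentclass[10pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{cite,amsmath,amssymb}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Pth}{P_{\rm th}}
\newcommand{\Pav}{\bar P_{\rm th}}
\newcommand{\Pord}{P^{0}_{\rm th}}
\begin{document}

\title{Scaling of the self-trapping threshold in photonic lattices\\ with coupling disorder}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We prove that arbitrarily weak coupling disorder lowers the
self-trapping threshold of a one-dimensional Kerr waveguide array and changes
its scaling with the small cutoff $\Delta$ that defines it. For a propagation
length $Z$, the threshold of the ensemble-averaged response is
$\Delta Z^{o(1)}$, whereas an ordered array requires a power at least of order
$\min(\Delta^{2/3},\Delta Z^{1/3})$. Modes near the band center sustain the
reduction over lengths beyond every power of $1/\Delta$. For large cutoffs the
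effect is reversed.
\end{abstract}

\noindent
Light injected into one guide of a nonlinear array diffracts at low power and
forms a discrete soliton at high power \cite{rep}. The onset of this
self-trapping is known exactly for the dimer \cite{kenkre}, and mostly from
simulations for longer chains \cite{molina}. A threshold that applies to any
lattice can be defined through the effective propagation constant of the wave
packet \cite{stt}. Using it, Naether \emph{et al.}\ found numerically and
experimentally that random couplings lower the threshold \cite{source}. Their
work leaves open how large the reduction can be and whether it survives long
propagation. The rigorous energy criterion of Kopidakis \emph{et al.}\
\cite{kkfa} cannot explain it, since the power which that criterion requires
grows with the disorder.

Rigorous work on weak nonlinearity has focused on diagonal disorder. If hopping
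and nonlinearity both have a small size $\varepsilon$, localization outlasts
every power of $1/\varepsilon$ \cite{wz,csz,mi}. At fixed hopping, there are
results for times of order $\varepsilon^{-2}$ \cite{fks}, and to all orders for
a Klein--Gordon chain in equilibrium \cite{dhp}. In chains without linear
hopping, the peak of a packet decays more slowly than any power of time
\cite{dghh}. None of this covers pure coupling disorder, which poses two further
obstacles. The density of modes and the localization length diverge at the band
center \cite{dyson,er}. Moreover, the modes come in pairs $\pm E$, so that the
conversion $(E,-E)\to(E',-E')$ is exactly resonant in every sample. It preserves
the population difference within each pair, as noted for the ordered chain in
\cite{lin}, but not the populations themselves.

In this letter, we prove the reduction of the threshold and determine its
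scaling. The proof makes use of both obstacles: we show that one population
difference is conserved to high order, and that for a mode close to the band
center it holds back a substantial part of the light.

We describe the infinite array by the coupled-mode equations
\begin{equation}\label{dnls}
i\frac{du_n}{dz}+(Tu)_n+|u_n|^2u_n=0,\qquad (Tu)_n=C_nu_{n+1}+C_{n-1}u_{n-1},
\end{equation}
with independent couplings $C_n$, uniform in $[1-W/2,1+W/2]$, and with input
$u(0)=\sqrt P\,\delta_0$. The power $P=\|u\|^2$ and the Hamiltonian
$H=(u,Tu)+\frac12\sum_n|u_n|^4=P^2/2$ are conserved. In terms of the
participation number $R=P^2/\sum_n|u_n|^4$, the effective propagation constant
is $\lambda_e=\frac P2(1+1/R)$. Following \cite{source}, we write
$\langle\cdot\rangle$ for the average over $z\in[2Z/5,Z]$ and set
\begin{equation}
D(P)=\langle\lambda_e\rangle-\frac P2=\frac P2\Big\langle\frac1R\Big\rangle,
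\qquad \Pth=\inf\{P:D(P)>\Delta\}.
\end{equation}
Let $\Pord$ be the threshold for $W=0$. Let $\Pav$ be the threshold of the
ensemble average $\Ex D(P)$, which is the curve computed and measured in
\cite{source}. The letters $A$ and $c$ denote positive constants that depend only
on $W$ and may change from line to line.

Our main result is the following. \emph{Fix $0<W<2$. For all $0<\Delta\le1$ and
all $Z\ge16$,}
\begin{align}
2\Delta\le\Pav&\le\Delta\exp\big(A\sqrt{\ln Z\,\ln\ln Z}\big),\label{main}\\
\Pord&\ge c\min\big(\Delta^{2/3},\,\Delta Z^{1/3}\big).\label{ord}
\end{align}
Thus $\Pav/\Pord\to0$ whenever $\Delta\to0$ and $Z\to\infty$ with
$Z\le\exp(c\ln^2\!\Delta/\ln|\ln\Delta|)$. If $Z=\Delta^{-a}$ with any fixed
$a\ge1$, then $\Pav=\Delta^{1+o(1)}$, while $\Pord\ge c\Delta^{2/3}$.

We begin with the elementary limits. Since $R\ge1$ and
$D=P/2-\langle(u,Tu)\rangle/P$, the thresholds all obey
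\begin{equation}\label{energy}
2\Delta\le\Pth\le2\Delta+4+2W .
\end{equation}
The upper bound is the criterion of \cite{kkfa}. At high power one can be more
precise. With $y=P-|u_0|^2$, conservation of $H$ gives
$y(P-y)\le(u,Tu)\le12\sqrt{Py}$. For large $P$, continuity then forces $y\le A/P$
for all $z$. Hence $g=u_0^*(Tu)_0$ is bounded and
$(u,Tu)=2\,{\rm Re}\,g+O(1/P)$. Equation~\eqref{dnls} yields
$dg/dz=iP(\sigma-g)+O(1)$, where $\sigma=C_{-1}^2+C_0^2$. Therefore
$\langle g\rangle=\sigma+O(1/P)$ and $D=P/2-2\sigma/P+O(P^{-2})$, uniformly in
$Z\ge16$. As $\Ex\sigma=2+W^2/6$,
\begin{equation}\label{reverse}
\Pav-\Pord=\frac{W^2}{3\Delta}+O(\Delta^{-2})\qquad(\Delta\to\infty).
\end{equation}
Disorder thus raises the threshold when the cutoff is large.

For the ordered lattice we use the Strichartz estimate
$\int\|e^{izT}f\|_\infty^6dz\le A\|f\|^6$ \cite{sk}. Let $X$ be the $L^6$ norm of
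$\|u(z)\|_\infty$ on any interval of length $t$. Duhamel's formula and
H\"older's inequality give $X\le A\sqrt P\,(1+t^{2/3}X^2)$. By continuity in $t$,
$X\le2A\sqrt P$ as long as $t\le cP^{-3/2}$. Since $1/R\le\|u\|_\infty^2/P$, the
mean of $1/R$ over such an interval is at most $At^{-1/3}$. Dividing the
averaging window into these intervals, we obtain
$D\le A(P^{3/2}+PZ^{-1/3})$, which proves \eqref{ord}.

Next we consider a single disordered sample, over lengths $Z=O(1/P)$ where
first-order averaging \cite{bm} suffices. The field $v=P^{-1/2}e^{-izT}u$ obeys
$dv/dz=iPF(z,v)$, where $F=\partial_{v^*}\frac12\|e^{izT}v\|_4^4$ is Lipschitz on
bounded sets, uniformly in $z$. Almost surely $T$ has pure point spectrum
\cite{dss}, so $F$ is almost periodic in $z$. Its mean is
$\bar F=\partial_{v^*}\bar H$, where $\bar H(v)$ is the mean of
$\frac12\|e^{izT}v\|_4^4$. The solution of $\bar v'=i\bar F(\bar v)$ with
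$\bar v(0)=\delta_0$ conserves its norm and $\bar H$. On a compact arc of this
solution, both means are approached uniformly. Splitting the $z$ axis into
intervals of large fixed length, we find that
$P\int_0^z(F-\bar F)\,dz'$, evaluated at $\bar v(Pz')$, tends to zero as
$P\to0$, uniformly for bounded $Pz$. By Gronwall's inequality so does
$v(z)-\bar v(Pz)$. The same splitting gives
$\langle1/R\rangle\to I=2\bar H(\delta_0)$ if also $Z\to\infty$. Here $I$ is the
long-distance mean of $1/R$ for linear propagation. It is at least the squared
mean of $|(\delta_0,e^{izT}\delta_0)|^2$, and hence positive. Thus, almost
surely,
\begin{equation}\label{sample}
\Pth=\frac{2\Delta}{I}\,[1+o(1)]\qquad
(\Delta\to0,\ Z\to\infty,\ \Delta Z\ \hbox{bounded}).
\end{equation}
In this regime $\Pth/\Pord\to0$ for almost every individual sample.

We now prove \eqref{main}, which reaches much greater lengths. A single-site
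input populates the modes $\pm E$ equally, but the conserved version of their
population difference contains a nonlinear term of order $P^2/E$. We will find a
mode with $E$ large enough compared with $P$ for conservation to hold, and small
enough for $P^2/E$ to be nearly of order $P$.

Bounded $Z$ is immediate. Equation~\eqref{dnls} gives
$\sum_n|n||u_n|^2\le4Pz$, so $R\le4(16z+1)$ and $\Pav\le8(16Z+1)\Delta$. We may
therefore take $\Lambda=\ln Z$ large. Put $\ell=\lceil\Lambda^7\rceil$ and
$L=\lceil5\Lambda\ell\rceil$, and let $B=\{-L,\dots,L+1\}$, a box of $N=2L+2$
sites. Define
\begin{equation}\label{param}
r=\big\lceil\sqrt{\Lambda/\ln N}\,\big\rceil,\qquad
\epsilon=N^{-3r},\qquad K=\epsilon^{-3},
\end{equation}
so that $\epsilon^r\le Z^{-3}$ and $\ln K\le A\sqrt{\Lambda\ln\Lambda}$. It is
enough to show that
\begin{equation}\label{goal}
\Ex\,[1/R(z)]\ge K^{-3}\qquad\hbox{for }0\le z\le Z\hbox{ and }P\le K^{-40}.
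\end{equation}
Indeed, if $3\Delta K^{3}\le K^{-40}$, then \eqref{goal} gives
$\Pav\le3\Delta K^3$. Otherwise \eqref{energy} gives
$\Pav\le10\le30\Delta K^{43}$.

We write $X\lesssim Y$ for $X\le N^AY$. As $r\to\infty$, such factors are
negligible against any fixed positive power of $1/\epsilon$. The restriction
$T_B$ of $T$ to $B$ has simple eigenvalues $\pm E_j$, with $E_j>0$ and
$1\le j\le N/2$. Its real normalized eigenvectors satisfy
$\psi_{-j}(n)=(-1)^n\psi_j(n)$. When $Z^{-2}\le P\le K^{-40}$, we define $h$ by
$e^{-h}=KP$; then $h\le2\Lambda$ and $1/\epsilon\le e^{0.01h}$. We also use the
weight $w_n=e^{|n|/\ell}$, regarded as a diagonal matrix on $B$. It is at most
$2Z^5$, and at least $Z^5$ at both ends of $B$. We claim that three properties
hold with a probability that tends to one as $Z\to\infty$, uniformly in $P$.
\begin{itemize}
\item[(I)] $|e^{itT_B}(x,y)|\le Z^{-6}$ whenever $|x-y|>\ell$ and $|t|\le Z^{10}$.
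\item[(II)] $|k\cdot E|\ge\epsilon\max\{E_j:k_j\ne0\}$ for every
$k\in\mathbb Z^{N/2}$ with $0<\sum_j|k_j|\le2r+2$.
\item[(III)] If $Z^{-2}\le P\le K^{-40}$, there is a mode, labeled $\star$, with
$e^{-h}\lesssim E_\star\lesssim e^{-h}$ and $\|w\psi_\star\|\le AN$. Every other
mode with $E_j\le e^{-0.9h}$ obeys
$\max_n|\psi_\star(n)\psi_j(n)|\lesssim e^{-0.39h}$.
\end{itemize}

To establish (I), we make the method of \cite{svw} quantitative near the band
center. Let $Z^{-30}\le|E|\le5$. The transfer matrices, acting on the vectors
$(C_n\psi_{n+1},\psi_n)$, are $S\,a(-\ln C_n)$, where
\[
S=\begin{pmatrix}E&-1\\1&0\end{pmatrix},\qquad
a(s)=\begin{pmatrix}e^s&0\\0&e^{-s}\end{pmatrix}.
\]
Let $\pi(Y)f=f\circ Y^{-1}$ be the unitary action of $SL_2(\mathbb R)$ on
$L^2(\mathbb R^2)$, and let $\bar\pi=\Ex\,\pi(a(-\ln C_0))$. The characteristic
function $\varphi$ of $\ln C_0$ obeys $1-|\varphi(\xi)|^2\ge c\min(1,\xi^2)$. The
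spectral theorem for the group $\pi(a(s))$ therefore gives
\begin{equation}\label{move}
\|\pi(a(s))f-f\|^2\le A(1+s^2)\big(\|f\|^2-\|\bar\pi f\|^2\big).
\end{equation}
Take a unit vector $f_1$, put $f_{i+1}=\pi(S)\bar\pi f_i$, and write
$\|f_4\|^2=1-\delta^2$. By \eqref{move}, $a(s)$ moves each of $f_1,f_2,f_3$ by at
most $A(1+|s|)\delta$, and $f_{i+1}=\pi(S)f_i+O(\delta)$. Hence $f_2$ is moved by
$O(\delta)$ under each of
\[
a(1)Sa(1)S^{-1}=\begin{pmatrix}1&(e^2-1)E\\0&1\end{pmatrix},\qquad
S^{-1}a(1)Sa(1)=\begin{pmatrix}1&0\\-(e^2-1)E&1\end{pmatrix}.
\]
Inversion and conjugation with $a(s)$, $|s|\le A\Lambda$, produce the four shears
with off-diagonal entry $\pm2$. These move $f_2$ by at most $A\Lambda\delta$. The
cone $|v_1|<|v_2|$ and its images under the two upper shears are disjoint, so the
integral of $|f_2|^2$ over this cone is at most $1/3+A\Lambda\delta$. The lower
shears give the same bound for $|v_2|<|v_1|$. Thus
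$1-\delta^2\le2/3+A\Lambda\delta$, whence $\delta\ge c/\Lambda$ and
$\|(\pi(S)\bar\pi)^3\|\le1-c/\Lambda^2$. For the normalized isotropic Gaussian $f$
one has $(f,\pi(Y)f)=2/(\|Y\|+\|Y\|^{-1})\ge1/\|Y\|$. A product $Y_d$ of $d$
consecutive transfer matrices consequently satisfies
\begin{equation}\label{growth}
\Ex\,\|Y_d\|^{-1}\le Ae^{-cd/\Lambda^2}.
\end{equation}

Apply this to the $d$ sites strictly between $x$ and $y$. Up to bounded factors,
the four entries of $Y_d$ are $\det(E-T_J)/\prod_JC_n$, where $J$ is this
interval with or without either end site, and the product runs over its bonds.
In modulus, this ratio is the reciprocal of the end-to-end Green function $G_J$.
Adding an imaginary part to $E$ only increases the modulus of the determinant. So
for ${\rm Re}\,\zeta=E$, one of the four intervals has
$|G_J(\zeta)|\le A/\|Y_d\|$. On the rectangle with corners $\pm5\pm iZ^{-10}$,
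two applications of the resolvent identity give
$|(T_B-\zeta)^{-1}(x,y)|\le4Z^{20}|G_J(\zeta)|$. We use this bound where
$|E|\ge Z^{-30}$, and the trivial bound $Z^{10}$ elsewhere. Cauchy's formula and
\eqref{growth} then yield, for $|x-y|>\ell$,
\[
\Ex\sup_{|t|\le Z^{10}}|e^{itT_B}(x,y)|\le AZ^{20}e^{-c\ell/\Lambda^2}+AZ^{-20}.
\]
Markov's inequality and a sum over $x,y$ prove (I).

Property (I) already gives \eqref{goal} for $P<Z^{-2}$. In that case Duhamel's
formula shows that $\|u-\sqrt Pe^{izT_B}\delta_0\|\le2\sqrt P/Z$ for $z\le Z$, so
half of the power stays in $B$ and $R\le4N$. From now on $P\ge Z^{-2}$. We also
note that $\|w^{\pm1}e^{itT_B}w^{\mp1}\|$ is at most $3N$ for $|t|\le Z^{10}$ by
(I), and at most $2Z^5$ for all $t$. Hence
\begin{equation}\label{filter}
\int\frac{\omega\,dt}{1+\omega^2t^2}\,\|w^{\pm1}e^{itT_B}w^{\mp1}\|\le AN
\qquad\hbox{for }\omega\ge Z^{-2}.
\end{equation}

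For (II) we deform the couplings. Let $\mathcal B$ be an event for the $N-1$
couplings in $B$. Suppose that $\Phi_s$ are injective maps on $\mathcal B$,
depending on an auxiliary random parameter $s$, which preserve the measure
$\prod_ndC_n/C_n$ and change each $\ln C_n$ by at most $1/N$. They then change
volumes by a bounded factor. Their images lie in a cube whose volume is at most
$A$ times that of the original cube of couplings. Averaging over $s$ gives
\begin{equation}\label{deform}
{\rm Prob}(\mathcal B)\le A\sup_{C'}\,{\rm Prob}_s\big(C'\in\Phi_s\mathcal B\big).
\end{equation}

We first use \eqref{deform} to separate the levels. Let $\rho=N^{-6}$, fix $E>0$,
and let $\mathcal B$ be the event that two eigenvalues lie within $3\rho E$ of
$E$. Take $C'_n=C_n\sqrt{s_ns_{n+1}}$, with independent $s_n$ uniform in
$[1,1+1/N]$. With $s$ regarded as a diagonal matrix,
\[
T_B(C')/E-s=s^{1/2}\,[T_B(C)/E-1]\,s^{1/2},
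\]
which has two eigenvalues in $[-6\rho,6\rho]$ if $C\in\mathcal B$. Minami's
estimate \cite{minami} states that a fixed real symmetric $N\times N$ matrix, plus
independent diagonal entries of density at most $\varrho$, has two or more
eigenvalues in an interval of length $\eta$ with probability at most
$(\pi\varrho\eta N)^2$. Thus ${\rm Prob}(\mathcal B)\le AN^4\rho^2$. Since
$|\det T_B|\ge c^N$, all $E_j$ lie in $[e^{-AN},4]$, and a geometric grid of
$AN/\rho$ values of $E$ covers all close pairs. Except with probability $A/N$, we
therefore have
\begin{equation}\label{gap}
|E_i-E_j|\ge\rho\max(E_i,E_j)\qquad(i\ne j).
\end{equation}

We now move one eigenvalue while keeping all others fixed. For this paragraph,
number the sites of $B$ from $1$ to $N$ and put $C_0=0$. On the odd sites,
$T_B^2$ is a Jacobi matrix with diagonal entries
$\mathsf a_i=C_{2i-2}^2+C_{2i-1}^2$ and off-diagonal entries
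$\mathsf b_i=C_{2i-1}C_{2i}$. Its eigenvalues are the $E_j^2$; let $\mu_j$ be the
squared first components of its eigenvectors. By the Cholesky factorization and
the inverse spectral theorem, positive couplings correspond bijectively to
ordered distinct $E_j>0$ and positive $\mu_j$ of sum one. The Jacobian of the
spectral map \cite{de} has the form
$\prod d\mathsf a_i\prod d\mathsf b_i/\mathsf b_i=\nu(d\mu)\prod d(E_j^2)$, with
a measure $\nu$ independent of the $E_j$. The map from $(C_1,C_2,\dots)$ to
$(\mathsf a_1,\mathsf b_1,\dots)$ is triangular, and
$\prod C_{2i-1}^2=\prod E_j^2$. It follows that
\begin{equation}\label{jac}
\prod_n\frac{dC_n}{C_n}=\nu(d\mu)\prod_j\frac{dE_j}{E_j}.
\end{equation}
The couplings are recovered from Heine's formulas \cite{szego},
\[
\mathsf b_i^2=\frac{\tau_{i+1,0}\,\tau_{i-1,0}}{\tau_{i,0}^2},\qquad
\prod_{l\le i}C_{2l-1}^2=\frac{\tau_{i,1}}{\tau_{i,0}},\qquad
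\tau_{i,\kappa}=\sum_{|\mathcal S|=i}\ \prod_{j\in\mathcal S}\mu_jE_j^{2\kappa}
\prod_{\substack{j,l\in\mathcal S\\ j<l}}(E_j^2-E_l^2)^2 .
\]
Fix $k$ and an index $j$ with $k_j\ne0$. Let $\mathcal B$ be the event that
\eqref{gap} holds and $|k\cdot E|<\epsilon E_j$. Let $\Phi_s$ replace $E_j$ by
$e^sE_j$, with $s$ uniform in $[0,N^{-9}]$. This preserves \eqref{jac}. By
\eqref{gap}, it multiplies every term of every $\tau_{i,\kappa}$ by
$e^{O(Ns/\rho)}$. All terms are positive, so each $\ln C_n$ changes by
$O(N^{-2})$, however small $E_j$ may be. For fixed $C'$, the condition
$C'\in\Phi_s\mathcal B$ requires $|k_j+e^s\Omega|<\epsilon$ with a number $\Omega$
independent of $s$. This confines $s$ to an interval of length $3\epsilon$, so
\eqref{deform} gives ${\rm Prob}(\mathcal B)\le A\epsilon N^9$. There are at most
$N(N+1)^{2r+2}$ pairs $(k,j)$, and their total probability is at most
$AN^{12-r}$. This proves (II).

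For (III) we use the known relation between band-center modes and the valleys of
a random walk \cite{er,bf}. Number the sites of an interval $J$ from $1$ to $2M$,
and put $V_i=\sum_{l=2}^i\ln(C_{2l-2}/C_{2l-1})$. This walk has independent,
bounded, symmetric steps. Solving the recursion shows that the only nonzero
entries of the symmetric matrix $T_J^{-1}$ are
\begin{equation}\label{inverse}
T_J^{-1}(2i,2j-1)=(-1)^{i-j}g_{ij}/C_{2j-1},\qquad g_{ij}=e^{V_i-V_j},\qquad j\le i,
\end{equation}
and their transposes. Call a piece of the walk a slope if it runs until it first
reaches a prescribed displacement, never falls behind its starting value, and
never retraces more than $0.01h$. A slope of given direction and of height at
most $3h$ has probability at least $c/h$. Indeed, by the gambler's ruin estimate
the walk advances by $h/400$ before falling behind with probability at least
$c/h$. After that, each exit from an interval of half-width $h/400$ about the
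current position is forward with probability $1/2$, and $1200$ forward exits
suffice.

We look for three consecutive slopes: down by $3h$, up by $h$, and down by $3h$.
This pattern has probability at least $ch^{-3}$. The walk remains in a strip of
width $6h$ for $h^3$ steps with probability at most $e^{-ch}$, so we may also
require the pattern to end within $h^3$ steps. The sites $1,\dots,\ell$ offer
$c\Lambda^4$ independent attempts, each of which succeeds with probability at
least $c\Lambda^{-3}$. With probability tending to one, they thus contain an
interval $J$ that carries the pattern. Let $p<q$ be its turning points. Then
$V_p$ is the minimum of $V$ on $[1,q]$ and $V_q$ is the maximum on $[p,M]$, so
that
\begin{equation}\label{table}
\begin{gathered}
e^h\le\max g_{ij}\le Ae^h,\qquad
g_{ij}\le e^{0.01h}\ \ \hbox{if }i\le p\hbox{ or }j\ge q,\\
g_{i1}\le Ae^{-2h}\ \ \hbox{if }i\ge p,\qquad
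g_{Mj}\le Ae^{-2h}\ \ \hbox{if }j\le q .
\end{gathered}
\end{equation}
The eigenvalues $\pm\tilde E$ of $T_J$ nearest to zero therefore obey
$e^{-h}\lesssim\tilde E\lesssim e^{-h}$. Call their normalized eigenvectors
$\phi_\pm$. Let $i_0$ be the step at which the rise first reaches $V_p+h/2$. The
entries \eqref{inverse} with $j\le i_0<i$, together with their transposes, form a
matrix of rank two. All remaining entries are at most $Ae^{0.51h}$ in modulus.
Hence $\|T_J^{-1}\|\lesssim e^{0.51h}$ on the orthogonal complement of $\phi_\pm$.

By \eqref{table}, $g_{Mj}g_{ij}$ and $g_{i1}g_{ij}$ are at most $Ae^{0.02h}$. The
identity $\phi_+=\tilde E^2T_J^{-2}\phi_+$ then gives
$|\phi_+|\lesssim e^{-1.98h}$ at both ends of $J$. Extending $\phi_+$ by zero, we
get $\|(T_B-\tilde E)\phi_+\|\lesssim e^{-1.98h}$, so $T_B$ has an eigenvalue
$E_\star$ within this distance of $\tilde E$. By (II), all other eigenvalues are
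at least
\[
\omega=\epsilon E_\star\gtrsim e^{-1.01h}
\]
away from $E_\star$. For a suitable sign of $\psi_\star$, it follows that
$\|\psi_\star-\phi_+\|\lesssim e^{-0.97h}$. Note also that
$\omega\gtrsim P/\epsilon^2$, so $\omega\ge Z^{-2}$. The projection on
$\psi_\star$ is a fixed smooth bump function of $(T_B-E_\star)/\omega$. Writing it
as a Fourier integral and applying it to $\phi_+$, for which $\|w\phi_+\|\le e$,
we obtain $\|w\psi_\star\|\le AN$ from \eqref{filter}.

Now let $j\ne\star$ and $E_j\le e^{-0.9h}$. Orthogonality to $\psi_{\pm\star}$
gives $|(\phi_\pm,\psi_j)|\lesssim e^{-0.97h}$, so
$\|T_J^{-1}(\psi_j|_J)\|\lesssim e^{0.51h}$. Applying $T_J^{-1}$ to the eigenvalue
equation restricted to $J$, we find
\[
|\psi_j(n)|\lesssim e^{-0.39h}+|T_J^{-1}(n,1)|+|T_J^{-1}(n,2M)|\qquad(n\in J).
\]
By \eqref{table}, the last two terms are $O(e^{-2h})$ unless $n=2i$ with
$i\le p$, or $n=2i-1$ with $i\ge q$. At those sites the whole row $n$ of
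$T_J^{-1}$ is $O(e^{0.01h})$, and $\phi_+=\tilde ET_J^{-1}\phi_+$ gives
$|\phi_+(n)|\lesssim e^{-0.99h}$. Thus $|\phi_+\psi_j|\lesssim e^{-0.39h}$ at every
site. The same then holds with $\psi_\star$ in place of $\phi_+$, which completes
the proof of (III).

We return to the nonlinear dynamics, in a sample that obeys (I)--(III). On $B$,
write $u=\sum_{\pm j}\alpha_j\psi_j$ and $H_B=H_0+H_1$, where $H_0=(u,T_Bu)$ and
\[
H_1=\frac12\sum_{n\in B}|u_n|^4
=\frac12\sum_{\mathbf j}U_{\mathbf j}\,
\alpha_{j_1}\alpha_{j_2}\alpha_{j_3}^*\alpha_{j_4}^*,\qquad
U_{\mathbf j}=\sum_n\prod_{i=1}^4\psi_{j_i}(n).
\]
The Poisson bracket is
$\{f,g\}=i\sum_n(\partial_{u_n}f\,\partial_{u_n^*}g-\partial_{u_n^*}f\,\partial_{u_n}g)$.
Let $m=|\alpha_\star|^2-|\alpha_{-\star}|^2$ be the population difference of the
selected pair. For a monomial $f$, let $k_j$ be the number of factors $\alpha_j$
and $\alpha_{-j}^*$ minus the number of factors $\alpha_j^*$ and $\alpha_{-j}$.
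Then $\{f,H_0\}=i(k\cdot E)f$ and $\{f,m\}=ik_\star f$. Let $\Pi$ select the
monomials with $k_\star\ne0$. As in the partial normal forms of \cite{bg}, we
eliminate only these. The resonant pair conversions have $k=0$ and are kept.

For a homogeneous polynomial $f$ with symmetric real-multilinear form $\tilde f$,
let $[f]$ be the supremum of $|\tilde f(wv_1,v_2,v_3,\dots)|$ over unit vectors
$v_i$. Since $w\ge1$, this also bounds the unweighted norm. With $\Gamma=N^2$, and
for degrees up to $2r+2$, we have
\begin{equation}\label{rules}
[\{f,g\}]\le\Gamma[f][g],\quad [\{f,H_1\}]\le\Gamma[f],\quad
[\Pi f]\le\Gamma[f],\quad [\Pi H_1]\le\Gamma,\quad [m]\le\Gamma .
\end{equation}
The first bound holds because a bracket contracts one argument of each form, with
a factor $O(r^2)$. For the second, note that $H_1$ is a sum of on-site terms, so
$w$ can be moved between its arguments, and hence onto the contracted argument of
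$f$. For the third, any unitary $\mathcal U$ satisfies
$[f\circ\mathcal U]\le\|w^{-1}\mathcal Uw\|\,[f]$, and $f-\Pi f$ is the average of
$f$ along the periodic flow $\mathcal U_\theta$ of $m$. This flow only rotates the
phases of $\alpha_{\pm\star}$, so (III) bounds both
$\|(\mathcal U_\theta-1)w\|$ and $\|w(\mathcal U_\theta-1)\|$ by $AN$. For the
fourth, every term in the expansion of $H_1\circ\mathcal U_\theta-H_1$ contains a
factor $\mathcal U_\theta-1$, and $w$ either stands next to such a factor or can
be moved there. The fifth follows directly from (III).

If $f=\Pi f$ has degree at most $2r+2$, then all its frequencies obey
$|k\cdot E|\ge\omega$ by (II). To divide by them without losing locality we use a
filter, as in \cite{hw}. Choose a function $\Theta$ with
$|\Theta(t)|\le A/(1+t^2)$ and $\int\Theta(t)e^{i\xi t}dt=i/\xi$ for $|\xi|\ge1$;
it is obtained by cutting off $i/\xi$ smoothly near $\xi=0$. Then
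$\chi=\int\Theta(\omega t)\,f\circ e^{itT_B}dt$ satisfies, by \eqref{filter},
\begin{equation}\label{homol}
\{\chi,H_0\}=-f,\qquad [\chi]\le\Gamma[f]/\omega .
\end{equation}

Say that a homogeneous polynomial of degree $2j+2$ has order $j$. Put
$\mathcal L=\{\chi_1+\dots+\chi_r,\,\cdot\,\}$, with $\chi_j$ of order $j$. The
term of order $j$ in the formal series $e^{\mathcal L}H_B$ is
$\{\chi_j,H_0\}+F_j$, where $F_1=H_1$ and $F_j$ depends only on
$\chi_1,\dots,\chi_{j-1}$. We choose $\chi_j$ from \eqref{homol} with
$f=\Pi F_j$. Then $e^{\mathcal L}H_B$ commutes with $m$ through order $r$, and to
this order
\[
\sum_jF_j=H_1+\sum_{l\ge1}\frac{\mathcal L^lH_1}{l!}
-\sum_{l\ge1}\frac{\mathcal L^l}{(l+1)!}\sum_j\Pi F_j .
\]
Set $s=\omega/\Gamma^5$ and $X_j=\sum_{i\le j}[\Pi F_i]s^i$, with $X_0=0$. The
bounds \eqref{rules} and \eqref{homol} give
\[
X_{j+1}\le\Gamma s+\Gamma(s+X_j)\big(e^{\Gamma^2X_j/\omega}-1\big).
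\]
If $X_j\le2\Gamma s$, the right side is at most $\Gamma s+12s$. By induction,
$X_r\le2\Gamma s$. The terms $Q_j$ of order $j\le r$ in $e^{-\mathcal L}m$
therefore obey
\begin{equation}\label{Qj}
[Q_j]\le\Gamma e^{\Gamma^2X_r/\omega}s^{-j}\le2\Gamma s^{-j},
\qquad\hbox{where}\quad
\frac Ps=\frac{\Gamma^5P}{\epsilon E_\star}\lesssim\epsilon^2 .
\end{equation}

The sum $Q=Q_0+\dots+Q_r$, with $Q_0=m$, is the required invariant. The series
$\{e^{-\mathcal L}m,H_B\}=e^{-\mathcal L}\{m,e^{\mathcal L}H_B\}$ vanishes through
order $r$, so $\{Q,H_B\}=\{Q_r,H_1\}$. For fields of power at most $P$, its
modulus is $\lesssim P^2\epsilon^r\le P^2Z^{-3}$. In the infinite array, the
guides outside $B$ add to $du/dz$ a vector of norm at most $2\sqrt P$, supported
at the ends of $B$, where $w\ge Z^5$. By \eqref{Qj}, its contribution to $|dQ/dz|$
is $\lesssim PZ^{-5}$. Thus every solution of \eqref{dnls} with power $P$
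satisfies
\begin{equation}\label{cons}
|Q(z)-Q(0)|\lesssim PZ^{-2}\quad(0\le z\le Z),\qquad
|Q(z)|\le4\Gamma\sum_{n\in B}|u_n(z)|^2 .
\end{equation}

It remains to find an input $\sqrt P\delta_x$ for which $Q(0)$ is large. For any
$x$ we have $m=0$, and the terms of order $j\ge2$ contribute
$\lesssim P\epsilon^4$. The term $Q_1=-\{\chi_1,m\}$ is obtained from $\Pi H_1$ by
multiplying each monomial by $k_\star/(k\cdot E)$. Cancellations could occur at a
particular site, but the sum over $x$ produces squares:
\begin{equation}\label{sumrule}
\sum_{x\in B}Q_1(\sqrt P\delta_x)=\frac{P^2}{2}\sum_{\mathbf j:\,k_\star\ne0}
\frac{k_\star}{k\cdot E}\,U_{\mathbf j}^2 .
\end{equation}
The terms in which $k_\star$ is the only nonzero component of $k$ equal
$U_{\mathbf j}^2/E_\star\ge0$. Among them is
$\mathbf j=(\star,\star,-\star,-\star)$, with
$U_{\mathbf j}=\sum_n\psi_\star(n)^4\ge1/N$, so their sum is $\gtrsim e^h$. Every
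other term has $k_j\ne0$ for some $j\ne\star$. If $E_j>e^{-0.9h}$, its modulus is
at most $4e^{0.91h}$ by (II). Otherwise (III) gives
$|U_{\mathbf j}|\lesssim e^{-0.39h}$, and its modulus is
$\lesssim e^{-0.78h}/\omega\lesssim e^{0.23h}$. There are at most $N^4$ terms, so
the right side of \eqref{sumrule} is $\gtrsim P^2e^h=P\epsilon^3$.

Some site $x\in B$ therefore has $Q(0)\gtrsim P\epsilon^3=P/K$. By \eqref{cons},
light launched at this site obeys
\begin{equation}\label{trap}
\sum_{n\in B}|u_n(z)|^2\gtrsim P/K,\qquad\hbox{and hence}\qquad
1/R(z)\gtrsim K^{-2},\qquad 0\le z\le Z .
\end{equation}
Such a site exists with probability at least $1/2$. By translation invariance,
the bound on $R$ in \eqref{trap} holds for the input at the origin with
probability at least $1/(2N)$. Thus $\Ex[1/R(z)]\gtrsim K^{-2}$, which proves
\eqref{goal} and with it \eqref{main}.

These results have definite limits. We have not evaluated the constants, so they
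give no numerical threshold for the values $\Delta=0.05$ and $Z\approx55$ used in
\cite{source}. For a prescribed input guide in an individual sample, the
reduction is established by \eqref{sample} only for bounded $\Delta Z$. At the
much greater lengths covered by \eqref{main}, it is established for the ensemble
average, by finding one suitable guide among $O(\ln^8\!Z)$ in a typical sample.
Whether the reduction persists as $Z\to\infty$ at fixed $\Delta$ remains open.

In conclusion, coupling disorder lowers the self-trapping threshold by a factor
that diverges for small cutoffs and long arrays, and raises it for large
cutoffs. On every polynomial length scale, the threshold of the averaged response
is $\Delta^{1+o(1)}$, the lowest scaling possible. The reduction survives exactly
resonant four-wave mixing, because the population difference of a mode pair near
the band center is conserved to high order.

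\end{document}
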